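# Matrix-Valued Noise for Rare Events in Non-Markovian Open Quantum Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transition path sampling has recently been extended to non-Markovian open quantum systems, but no bound is known on the number of trajectories it needs. Here, we drive the hierarchy of pure states with matrix-valued noise, which couples $\chi$ wave functions, and prove that one run gives an unbiased estimate of any system probability $p$. The relative standard deviation is at most $\varepsilon$ once $\chi\ge4.2[\bar n+\ln(1/p)]/\varepsilon^2$, where $\bar n$ bounds the mean number of quanta emitted into the bath. This holds at any coupling strength and system dimension, without an order parameter, a seed trajectory, or a Monte Carlo chain. For the unbalanced open Dicke model with 500 atoms, $10^6$ wave functions guarantee a relative standard deviation below 33% for every probability down to $10^{-100}$.

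*Introduction:* The lifetime of a metastable quantum state is set by fluctuations that almost never occur. Such fluctuations switch an atomic ensemble between its normal and superradiant phases [1], flip cat qubits [2], and carry particles over barriers [3]. Counting an event of probability $p$ to relative accuracy $\varepsilon$ takes about $1/(\varepsilon^2p)$ independent trajectories. Propagating the density matrix avoids this cost but squares the dimension of the problem.

Several methods lie between these extremes for Markovian baths. Tilted ensembles and cloning favor a chosen fluctuation [4], and transition path sampling (TPS) builds a Monte Carlo chain of reactive trajectories [5,6]. Instanton methods give the exponent of a switching rate in a semiclassical limit [7]. Optimized unravelings reduce the cost of each trajectory [8]. Low-rank methods discard small eigenvalues of the density matrix [9], which can remove the event of interest [10].

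Pant, Müller, Gera, and Raccah recently formulated TPS for non-Markovian quantum state diffusion (NMQSD) and resolved a probability of order $10^{-8}$ in the Dicke model [11]. Their method uses an order parameter, seed trajectories, overlapping windows, and an empirically determined burn-in. It gives populations of the density matrix when the trajectories localize. They leave open whether it outperforms brute force in other applications, because this depends on how quickly the chain decorrelates.

Here, we give a method for the same class of systems whose accuracy can be proved, and for which the number of wave functions grows only as $\ln(1/p)$. An NMQSD trajectory projects the bath onto a random coherent state [12]. We instead project the emitted field onto a random continuous matrix product state [13]. Random matrix product states are an established tool for estimating norms and traces, with guarantees that require a bond dimension proportional to the number of sites [14,15]. For a bath, the sites are time bins, whose number diverges. We show that the required bond dimension can be set by the number of emitted quanta, and that conditioning on a rare event adds only a term of order $\ln(1/p)$ to the bound on that number. All results are analytical, and we report no simulations.

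*Hierarchy of pure states with matrix-valued noise:* The system starts in a pure state $\psi_0$ and couples to a Gaussian bath in its vacuum state ($\hbar=1$),

$$\hat H(t)=\hat H_{\rm sys}+\hat L\hat B^\dagger(t)+\hat L^\dagger\hat B(t).\tag{1}$$

The operator $\hat L$ is bounded, and $\hat H_{\rm sys}$ may depend on time. As in the hierarchy of pure states (HOPS) [16], the bath correlation function is a finite sum, $\alpha(t)=\sum_{j=1}^MG_je^{-w_jt}$ for $t\ge0$, with distinct $w_j$ and ${\rm Re}\,w_j>0$. Its spectrum $J(\omega)=\int dt\,e^{i\omega t}\alpha(t)$ is nonnegative, with maximum $J_{\max}$. An event is a system operator $0\le\hat\Pi\le1$, and we seek $p={\rm Tr}[\hat\Pi\rho_{\rm sys}(t)]>0$.

Such a bath splits exactly into $M$ memory modes $\hat a_m$ and an emitted field that never acts on the system again. This is the pseudomode form of HOPS [17], which we construct in Sec. S1 of the Supplemental Material. The occupation numbers of the modes are the hierarchy indices. Between emissions the state evolves with $\hat K$, and an emission applies $\hat c$, where

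$$\hat K=-i\hat H_{\rm sys}-i\sum_m\big(g_m\hat L\hat a_m^\dagger+g_m^*\hat L^\dagger\hat a_m\big)-\sum_{mm'}W_{mm'}\hat a_m^\dagger\hat a_{m'},\qquad \hat c=\sum_m\gamma_m\hat a_m.\tag{2}$$

The coefficients depend only on $\alpha$ and satisfy $\hat K+\hat K^\dagger=-\hat c^\dagger\hat c$. The amplitude for emitting $n$ quanta at times $\tau_1<\dots<\tau_n<t$ is

$$\phi_n(\bm\tau)=e^{\hat K(t-\tau_n)}\hat c\cdots\hat c\,e^{\hat K\tau_1}\,\psi_0\otimes|0\rangle,\tag{3}$$

with time-ordered exponentials where needed. The probability of $n$ emissions is $P_n=\int d\bm\tau\,\|\phi_n\|^2$. The joint probability of $n$ emissions and the event is $p_n=\int d\bm\tau\,\|\hat\Pi^{1/2}\phi_n\|^2$, so that $p=\sum_np_n$.

We propagate $\chi$ hierarchy wave functions, arranged as the columns of a matrix $\Phi$, with the Itô equation

$$d\Phi=\hat K\Phi\,dt+\hat c\,\Phi\,d\Xi .\tag{4}$$

Here $\Xi$ is a $\chi\times\chi$ matrix of independent complex Wiener processes with $\mathbb E|d\Xi_{ij}|^2=dt/\chi$. Initially the first column is $\psi_0\otimes|0\rangle$ and the others vanish. For $\alpha(t)=Ge^{-wt}$, Eq. (4) reads

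$$d\Phi^{(k)}=\Big[(-i\hat H_{\rm sys}-kw)\Phi^{(k)}-i\sqrt{Gk}\,\hat L\Phi^{(k-1)}-i\sqrt{G(k+1)}\,\hat L^\dagger\Phi^{(k+1)}\Big]dt+\sqrt{2(k+1)\,{\rm Re}\,w}\;\Phi^{(k+1)}d\Xi .\tag{5}$$

The deterministic part is the usual linear hierarchy. The noise is white and acts on the emitted field, so the hierarchy retains all of the bath memory. Our estimate of $p$ is

$$X={\rm Tr}\big[\Phi^\dagger(t)\,\hat\Pi\,\Phi(t)\big].\tag{6}$$

The propagation does not depend on $\hat\Pi$, so one run serves all events and times.

*Accuracy for rare events:* Define $p(s)=\sum_ns^np_n$. Our central result, proved in Sec. S2, is that for every event and every $\chi\ge1$,

$$\mathbb E[X]=p,\qquad \frac{{\rm Var}\,X}{p^2}\le\left[\frac{p(1+1/\chi)}{p}\right]^2-1.\tag{7}$$

The bracket is the mean of $(1+1/\chi)^n$ conditioned on the event. The relative error is therefore controlled by the number of quanta that accompany the event. Equality holds when the emitted field is coherent.

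A bounded coupling cannot emit many quanta. For all $u\ge0$ (Sec. S3),

$$\sum_n(1+u)^nP_n\le e^{u\bar n},\qquad \bar n=J_{\max}\|\hat L\|^2t.\tag{8}$$

Set $s=1+1/\chi$ and take $u\ge1/\chi$, so that $\theta=\ln s/\ln(1+u)\le1$. Jensen's inequality for the distribution $p_n/p$, together with $p_n\le P_n$, gives $p(s)/p\le[p(1+u)/p]^\theta\le(e^{u\bar n}/p)^\theta$. Since $\ln s\le1/\chi$,

$$\frac{{\rm Var}\,X}{p^2}\le e^{2n_u/\chi}-1,\qquad n_u=\frac{u\bar n+\ln(1/p)}{\ln(1+u)}.\tag{9}$$

We now take $u=1$ and use $\ln(1+\varepsilon^2)\ge\varepsilon^2\ln2$ for $\varepsilon\le1$. The relative standard deviation is at most $\varepsilon$ whenever

$$\chi\ge\frac{4.2}{\varepsilon^2}\left[\bar n+\ln\frac1p\right].\tag{10}$$

A value of $\chi$ chosen for one probability suffices for all larger ones. The bound does not involve $\hat H_{\rm sys}$ or the system dimension. For example, with $\bar n=1$ and $p=10^{-15}$, Eq. (9) with $u=17$ shows that 3600 wave functions give 10% accuracy. Counting would require $10^{17}$ trajectories.

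The coupling between columns is essential. For $N$ independently decaying atoms, any event-independent weighting of ordinary NMQSD trajectories has a single-trajectory relative variance of at least $(4/3)^N-1$ for some event. Equation (7) gives at most $e^{2N/\chi}-1$ for every event in the same model (Sec. S5).

Dense noise matrices are not needed. The same moment inequality holds for the update

$$\Phi_{l+1}=e^{\hat K\Delta_l}\big(\Phi_l+\sqrt{\Delta_l}\;\hat c\,\Phi_l\,\Omega_l\big),\tag{11}$$

where $\Omega_l$ shifts the columns cyclically by a random amount and multiplies each by an independent random phase. A step then costs as much as a step of $\chi$ uncoupled wave functions.

Discretization does not spoil the scaling. For a bounded, time-independent $\hat H_{\rm sys}$ and $\chi$ as in Eq. (10), Eq. (11) has a root-mean-square relative error of at most $\sqrt2\,\varepsilon$, including all bias. The required hierarchy depth and number of steps are polynomial in $t$, the energy scales of Eq. (2), $1/\varepsilon$, and $\ln(1/p)$ (Sec. S4).

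*Dicke normal-to-superradiant tunneling:* The unbalanced open Dicke model has $\hat H_{\rm sys}=\omega_a\hat S^z$, and its $N$ atoms couple to a cavity mode of frequency $\omega_c$ and amplitude decay rate $\kappa$ [1,11]. In Eq. (2), $M=1$, $W=\kappa+i\omega_c$, $\hat c=\sqrt{2\kappa}\,\hat a$, and

$$g_1\hat L=\frac{g_-\hat S^-+g_+\hat S^+}{\sqrt N}.\tag{12}$$

All atoms start in the ground state. The superradiant population $C_B(t)$ is the probability of the projector onto $\hat S^z\ge-0.3N$, which is the region used in Ref. [11].

Only the counter-rotating coupling $g_+$ creates excitations. This gives a sharper form of Eq. (8) (Sec. S3), in which

$$u\bar n\;\longrightarrow\;\frac{u(1+u)^2}{1+2u}\,\bar n_{\rm D},\qquad \bar n_{\rm D}=\frac{2g_+^2(N+1)^2t}{\kappa N}.\tag{13}$$

At fixed $t$, a population of size $e^{-O(N)}$ is therefore resolved by $O(N/\varepsilon^2)$ wave functions. Equation (13) remains valid for unequal atomic couplings with $|g_{+,j}|\le g_+$, and for any detunings and interactions that conserve $\hat S^z$.

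*Probability distribution:* Reference [11] uses $\omega_a=\omega_c=\kappa=1$, $g_-=1.8$, $g_+=0.782$, and $t=75$. At $N=500$ it obtains $C_B=(1.8\pm0.8)\times10^{-8}$ from $10^6$ trajectories, a bootstrap uncertainty of 44%.

For these parameters, $\bar n_{\rm D}=4.605\times10^4$. With $u=0.1$, Eqs. (9) and (13) give $n_u<5.12\times10^4$ for every $p\ge10^{-100}$. For $\chi=10^6$,

$$\frac{\sqrt{{\rm Var}\,X}}{p}\le\sqrt{e^{0.1024}-1}<0.33.\tag{14}$$

The same number of wave functions thus has a guaranteed error below the reported one. The guarantee applies to $C_B$ and to every bin of the $\hat S^z$ distribution with probability above $10^{-100}$. These are exact Born probabilities, and no localization is assumed.

*Tunneling rate:* The rate $k_{AB}$ is the slope of $C_B(t)$ between two times $t_1<t_2$ in its linear regime [5,11]. One run supplies both populations. If each has relative standard deviation at most $\varepsilon$, the triangle inequality shows that $\tilde k=[X(t_2)-X(t_1)]/(t_2-t_1)$ satisfies

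$$\mathbb E[\tilde k]=k_{AB},\qquad\frac{\sqrt{{\rm Var}\,\tilde k}}{k_{AB}}\le\varepsilon\,\frac{C_B(t_2)+C_B(t_1)}{C_B(t_2)-C_B(t_1)}.\tag{15}$$

The last factor does not depend on the overall size of $C_B$. It is about 1.5 for the population, rate, and fitting interval $40\le t\le110$ reported at $N=500$ in Ref. [11]. No second path ensemble is needed.

*Conclusion:* We have shown that matrix-valued noise gives any probability of a non-Markovian open quantum system to a fixed relative accuracy from $O[\bar n+\ln(1/p)]$ wave functions. Let $D$ be the dimension of the system and its hierarchy. Up to polynomial factors, the work is that of propagating $D$ amplitudes, compared with $D/p$ for counting and $D^2$ for the density matrix.

The comparison in Eq. (14) counts wave functions and is not a comparison of run times. The columns of $\Phi$ must be stored together. They need not localize, so the adaptive bases used in Ref. [11] may not carry over. For the permutation-symmetric Dicke model at $N=500$ and depth 600, $D\approx3\times10^5$, and propagating the density matrix would be cheaper than using $\chi=10^6$. The computational gain arises when $D\gg\chi$, as for inhomogeneous ensembles and qubit registers. We do not prove that TPS is slow, and it may be faster when a good order parameter is known.

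Finally, Eqs. (7)–(10) extend to several baths, to thermal baths with non-Hermitian coupling operators, and to sequences of system measurements (Sec. S3). The last extension covers first-passage probabilities under repeated detection, which refer to an actual experimental record.

---

# Supplemental Material

This Supplemental Material constructs the hierarchy, proves the variance bound, and bounds the number of emitted quanta. It then controls the hierarchy depth and the time step and gives the lower bound for uncoupled trajectories. Throughout, $s=1+1/\chi$, and matrices of wave functions carry the Frobenius norm.

## S1. Memory modes and the emitted field

The reduced dynamics depends on the bath only through $\alpha$, so we may choose any realization of it. The construction below is a version of the correspondence in Ref. [17].

The spectrum is a nonnegative polynomial of degree below $2M$ divided by $\prod_j|w_j-i\omega|^2$. A polynomial that is nonnegative on the real line is the squared modulus of another polynomial. Partial fractions then give

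$$J(\omega)=\Big|\sum_j\frac{r_j}{w_j-i\omega}\Big|^2,\qquad h(x)=\sum_jr_je^{-w_jx}\quad(x\ge0),\tag{S1}$$

where $h(x)=0$ for $x<0$, and the Fourier transform of $h$ has squared modulus $J$. For a field with $[\hat b(\tau),\hat b^\dagger(\tau')]=\delta(\tau-\tau')$, the operator

$$\hat B^\dagger(t)=\int d\tau\,h(\tau-t)\,\hat b^\dagger(\tau)\tag{S2}$$

therefore has the vacuum correlation function $\alpha$. The field at $\tau<t$ commutes with the Hamiltonian at all times after $t$. This is the emitted field.

Let $e_m(x)$ be an orthonormal basis of the span of the functions $e^{-w_jx}$ on $x\ge0$. Define the coefficients of Eq. (2) by

$$h=\sum_mg_me_m,\qquad \frac{de_{m'}}{dx}=-\sum_me_mW_{mm'},\qquad\gamma_m=e_m(0).\tag{S3}$$

Integrating $d(e_m^*e_{m'})/dx$ gives $(W+W^\dagger)_{mm'}=\gamma_m^*\gamma_{m'}$, and hence $\hat K+\hat K^\dagger=-\hat c^\dagger\hat c$.

The normal-ordered Dyson series for the total state $\Psi(t)$ creates quanta only with wave functions $h(\tau-t')$, $0\le t'\le t$. On $\tau>t$ these lie in the span of the $e_m(\tau-t)$. The field beyond $t$ thus occupies only the modes $\hat a_m^\dagger(t)=\int_t^\infty d\tau\,e_m(\tau-t)\hat b^\dagger(\tau)$, and $\hat B^\dagger(t)=\sum_mg_m\hat a_m^\dagger(t)$. By Eq. (S3), to first order in $dt$,

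$$\hat a_{m'}^\dagger(t)=\sum_m(\delta_{mm'}-W_{mm'}dt)\,\hat a_m^\dagger(t+dt)+\gamma_{m'}\hat b^\dagger(t)\,dt.\tag{S4}$$

Evolving for $dt$ and rewriting the state in the new modes therefore applies $1+\hat K\,dt+\hat c\,\hat b^\dagger(t)\,dt$. Iteration gives the amplitudes in Eq. (3).

## S2. Mean and variance of the estimator

*Random matrices:* We use two ensembles of $\chi\times\chi$ matrices $\Omega$.

- In the Gaussian ensemble, the entries are independent, centered complex Gaussians of variance $1/\chi$.
- In the shift ensemble, $\Omega_{ij}=e^{i\vartheta_j}$ if $i=j+r\pmod\chi$, and $\Omega_{ij}=0$ otherwise. The shift $r$ and the phases $\vartheta_j$ are independent and uniform.

The use of random signs and hashing to compress tensor products is familiar from Ref. [18]. In both ensembles, distinct entries are uncorrelated, each has variance $1/\chi$, and the distribution is invariant under $\Omega\to e^{i\vartheta}\Omega$.

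*One time bin:* Let $A_0$ and $A_1$ be fixed matrices with $\chi$ columns in any Hilbert space, and set $x_i=\|A_i\|^2$. Then

$$\mathbb E\|A_0+A_1\Omega\|^2=x_0+x_1,\qquad\mathbb E\|A_0+A_1\Omega\|^4\le(x_0+sx_1)^2.\tag{S5}$$

To prove this, write $\|A_0+A_1\Omega\|^2=x_0+2\,{\rm Re}\,T+Y$, with $T={\rm Tr}(A_0^\dagger A_1\Omega)$ and $Y=\|A_1\Omega\|^2$. Phase invariance gives $\mathbb E[T]=\mathbb E[T^2]=\mathbb E[TY]=0$. The covariance of the entries gives $\mathbb E[Y]=x_1$ and

$$\mathbb E|T|^2=\frac{\|A_0^\dagger A_1\|^2}{\chi}\le\frac{x_0x_1}{\chi}.\tag{S6}$$

In the shift ensemble, $\Omega$ is unitary and ${\rm Var}\,Y=0$. In the Gaussian ensemble, $Y$ is a sum of $\chi$ independent quadratic forms, each of variance ${\rm Tr}[(A_1^\dagger A_1)^2]/\chi^2$, so ${\rm Var}\,Y\le x_1^2/\chi$. In both cases,

$$\mathbb E\|A_0+A_1\Omega\|^4\le(x_0+x_1)^2+\frac{2x_0x_1+x_1^2}{\chi}\le\Big(x_0+x_1+\frac{x_1}{\chi}\Big)^2.\tag{S7}$$

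*Many time bins:* Let $\varphi_I$ be vectors in any Hilbert space, labeled by the subsets $I\subseteq\{1,\dots,N_t\}$. With $\bm v=(1,0,\dots,0)$ and independent $\Omega_l$, define

$$F=\sum_I\varphi_I\,\bm v\prod_{l\in I}\Omega_l,\tag{S8}$$

where $l$ increases from left to right. We claim that

$$\mathbb E\|F\|^2=\sum_I\|\varphi_I\|^2,\qquad\big(\mathbb E\|F\|^4\big)^{1/2}\le\sum_Is^{|I|}\|\varphi_I\|^2.\tag{S9}$$

The claim is trivial for $N_t=0$. For the induction step, write $F=A_0+A_1\Omega_{N_t}$ and apply Eq. (S5) with the earlier matrices fixed. The quantity $x_0+sx_1$ equals $\|F'\|^2$, where $F'$ has the form (S8) on $N_t-1$ bins with the vectors

$$\varphi'_I=\varphi_I\oplus\sqrt s\,\varphi_{I\cup\{N_t\}}.\tag{S10}$$

Thus $\mathbb E\|F\|^4\le\mathbb E\|F'\|^4$, and the induction hypothesis for $F'$ gives the inequality in Eq. (S9). The equality follows in the same way, with $s$ replaced by 1.

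An empty bin contributes the identity matrix and no factor of $s$. This is why, unlike the bounds of Refs. [14,15], Eq. (S9) survives the continuum limit.

*Continuous time:* The solution of Eq. (4) is its iterated series,

$$\Phi(t)=\sum_n\int_{\tau_1<\dots<\tau_n}\phi_n(\bm\tau)\,\bm v\,d\Xi(\tau_1)\cdots d\Xi(\tau_n).\tag{S11}$$

Because $\mathbb E[d\Xi\,d\Xi^\dagger]=\mathbb 1\,dt$, the Itô isometry shows that the series converges in mean square and that $\mathbb E[X]=\sum_np_n=p$.

For the second moment, divide $[0,t]$ into $N_t$ bins of width $\Delta$. Replace $\hat\Pi^{1/2}\phi_n$ by its average on each cell in which the $n$ times occupy distinct bins, and by zero elsewhere. This is an orthogonal projection, so it does not increase $p_n$. The projected functions converge in $L^2$ as $N_t\to\infty$.

Their stochastic integral has exactly the form (S8), with $\Omega_l$ the increment of $\Xi$ divided by $\sqrt\Delta$. Equation (S9) therefore bounds its fourth moment by $p(s)^2$. These integrals converge in mean square to $\hat\Pi^{1/2}\Phi$, and a subsequence converges almost surely. Fatou's lemma gives $\mathbb E[X^2]\le p(s)^2$, which completes the proof of Eq. (7).

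*Sharpness:* Take $\hat L$ proportional to the identity and $\hat\Pi=1$. The emitted field is coherent, with amplitude $\beta(\tau)$ and mean number $\nu=\int_0^t|\beta|^2d\tau$, so $p(s)=e^{\nu/\chi}$. Here $X=e^{-\nu}\|\bm y\|^2$, where $d\bm y=\beta\,\bm y\,d\Xi$ and $\bm y(0)=\bm v$. Itô's formula gives $d\,\mathbb E\|\bm y\|^4/dt=(2+2/\chi)|\beta|^2\,\mathbb E\|\bm y\|^4$. Hence $\mathbb E[X^2]=p(s)^2$.

## S3. Number of emitted quanta

*General bound:* Let $\hat U$ be the propagator of Eq. (1). Since $[\hat b(\tau),\hat B^\dagger(t')]=h(\tau-t')$,

$$\hat b(\tau)\hat U(t,0)=\hat U(t,0)\hat b(\tau)-i\int_0^tdt'\,h(\tau-t')\,\hat U(t,t')\hat L\,\hat U(t',0).\tag{S12}$$

Applying this identity $j$ times to the initial vacuum gives

$$\hat b(\tau_j)\cdots\hat b(\tau_1)\Psi(t)=(-i)^j\int_{[0,t]^j}d\bm t'\,\prod_{i=1}^jh(\tau_i-t_i')\;\Psi_{\bm t'}.\tag{S13}$$

Here $\Psi_{\bm t'}$ is the evolved state with $\hat L$ inserted at the times $t_i'$ in chronological order, so $\|\Psi_{\bm t'}\|\le\|\hat L\|^j$. By Plancherel's theorem, convolution with $h$ has norm $\sqrt{J_{\max}}$. Integrating the squared norm of Eq. (S13) over all $\tau_i$ bounds the factorial moments of the total number of bath quanta $\hat{\mathcal N}$,

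$$\big\langle\hat{\mathcal N}(\hat{\mathcal N}-1)\cdots(\hat{\mathcal N}-j+1)\big\rangle\le\bar n^j.\tag{S14}$$

The binomial expansion then gives $\langle(1+u)^{\hat{\mathcal N}}\rangle\le e^{u\bar n}$. The emitted number is at most $\hat{\mathcal N}$, which proves Eq. (8).

*Several baths:* For independent baths, each channel $\mu$ has its own $\hat c_\mu$ and an independent noise matrix. In Eq. (S5), $A_1\Omega$ becomes $\sum_\mu A_\mu\Omega_\mu$ and $x_1$ becomes $\sum_\mu\|A_\mu\|^2$.

For Gaussian matrices the proof is unchanged after stacking the $\Omega_\mu$. For shift matrices, $Y$ acquires cross terms between channels $\mu\ne\mu'$. Independent phases make these terms uncorrelated, and Eq. (S6) bounds their total variance by $\sum_{\mu\ne\mu'}\|A_\mu\|^2\|A_{\mu'}\|^2/\chi\le x_1^2/\chi$. Equation (S7) therefore still holds. Summing over channels in Eq. (S14) gives $\bar n=t\sum_\mu J_{\max,\mu}\|\hat L_\mu\|^2$.

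*Thermal baths and measurements:* A thermal bath is equivalent to two vacuum baths coupled through $\hat L$ and $\hat L^\dagger$ [19]. The results apply when both correlation functions have the assumed exponential form.

For a sequence of system measurements at fixed times, we apply the Kraus operator of each chosen outcome to $\Phi$. Then $p$ is the probability of that sequence. Section S2 allows arbitrary amplitudes, and Kraus operators commute with $\hat b$ and have norm at most 1. Equations (7)–(10) are therefore unchanged.

*Dicke model:* We have $\sum_n(1+u)^nP_n={\rm Tr}\,\rho_u(t)$, where

$$\dot\rho_u=\mathcal L_u\rho_u=\hat K\rho_u+\rho_u\hat K^\dagger+(1+u)\,\hat c\rho_u\hat c^\dagger.\tag{S15}$$

For $u>0$, let $r=1+2u$ and $\hat E=r^{\hat a^\dagger\hat a+\hat S^z+N/2}$. Then $\hat E\ge1$, and $\hat E$ equals 1 on the initial state. It commutes with every term of the Hamiltonian except $\hat Z+\hat Z^\dagger$, where $\hat Z=g_+\hat S^+\hat a^\dagger/\sqrt N$ raises the exponent by 2. Using $\hat a^\dagger\hat E\hat a=\hat a^\dagger\hat a\hat E/r$, we find

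$$\hat E^{-1/2}(\mathcal L_u^\dagger\hat E)\hat E^{-1/2}=i\Big(r-\frac1r\Big)(\hat Z^\dagger-\hat Z)-\frac{2\kappa u}{r}\,\hat a^\dagger\hat a.\tag{S16}$$

Take a unit vector $\varphi$ and put $x=\|\hat a\varphi\|$. Since $\|\hat S^+\|\le(N+1)/2$, the expectation of Eq. (S16) is at most

$$\Big(r-\frac1r\Big)\frac{g_+(N+1)}{\sqrt N}\,x-\frac{2\kappa u}{r}\,x^2\le\frac{u(1+u)^2}{1+2u}\,\frac{2g_+^2(N+1)^2}{\kappa N}\equiv\Lambda.\tag{S17}$$

The inequality follows by maximizing over $x$ and using $r-1/r=4u(1+u)/r$. Hence $\mathcal L_u^\dagger\hat E\le\Lambda\hat E$, and ${\rm Tr}\,\rho_u(t)\le{\rm Tr}[\hat E\rho_u(t)]\le e^{\Lambda t}$, which is Eq. (13). The argument holds at every finite hierarchy depth and passes to infinite depth by Fatou's lemma.

Terms that conserve $\hat a^\dagger\hat a+\hat S^z$ do not enter Eq. (S16). For unequal couplings, comparing the moduli of matrix elements gives $\|\sum_jg_{+,j}\hat\sigma_j^+\|\le g_+\|\hat S^+\|$, so the same bound applies.

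## S4. Hierarchy depth and time step

Here $\hat H_{\rm sys}$ is bounded and time independent, and $\chi$ obeys Eq. (10). Let $\tilde X$ be the estimate obtained from Eq. (11) with a truncated hierarchy. Expanding Eq. (11) gives the form (S8). Therefore $\mathbb E[\tilde X]=\tilde p(1)$ and $\mathbb E[\tilde X^2]\le\tilde p(s)^2$, where $\tilde p(\sigma)=\sum_I\sigma^{|I|}\|\varphi_I\|^2$.

It suffices to show that

$$|\tilde p(\sigma)-p(\sigma)|\le\zeta\,p(\sigma)\quad\text{for }\sigma=1\text{ and }\sigma=s,\qquad\zeta=\varepsilon^2/8.\tag{S18}$$

Indeed, $p(s)^2\le(1+\varepsilon^2)p^2$ then gives

$$\frac{\mathbb E[(\tilde X-p)^2]}{p^2}\le(1+\zeta)^2(1+\varepsilon^2)-1+2\zeta\le\varepsilon^2+8\zeta=2\varepsilon^2.\tag{S19}$$

*Hierarchy depth:* We use a particle-number estimate in the spirit of Ref. [20]. Truncation at depth $k$ replaces the interaction $\hat V=\hat L\hat B^\dagger+\hat L^\dagger\hat B$ by $\hat V_k=\hat Q\hat V\hat Q$, where $\hat Q$ projects onto at most $k$ quanta that have not yet been emitted. Put $\Gamma=\|\hat L\|\sqrt{\alpha(0)}$, summed over baths if there are several, and $\|\Psi\|_s=\|s^{\hat{\mathcal N}/2}\Psi\|$.

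The anti-Hermitian part of $s^{\hat{\mathcal N}/2}\hat V_ks^{-\hat{\mathcal N}/2}$ has norm at most $(s^{1/2}-s^{-1/2})\Gamma\sqrt k\le\Gamma\sqrt k/\chi$. The truncated evolution thus increases $\|\cdot\|_s$ by at most a factor $e^{\Gamma t\sqrt k/\chi}$.

The difference $\hat V-\hat V_k$ annihilates states with $\hat{\mathcal N}<k$. Since $s\le2$ and $(\hat{\mathcal N}+1)s^{\hat{\mathcal N}}\le4^{\hat{\mathcal N}}$,

$$\|(\hat V-\hat V_k)\Psi\|_s\le5\Gamma\,\big\|2^{\hat{\mathcal N}}\,1_{\hat{\mathcal N}\ge k}\Psi\big\|\le5\Gamma\,2^{-k}\big\langle16^{\hat{\mathcal N}}\big\rangle^{1/2}\le5\Gamma\,2^{-k}e^{15\bar n/2}.\tag{S20}$$

Let $\Psi_k$ and $p^{(k)}(\sigma)$ denote the truncated state and generating function. Duhamel's formula gives

$$\Big|\sqrt{p^{(k)}(\sigma)}-\sqrt{p(\sigma)}\Big|\le\|\Psi_k-\Psi\|_s\le5\Gamma t\,2^{-k}\,e^{15\bar n/2+\Gamma t\sqrt k/\chi}.\tag{S21}$$

Because $p(\sigma)\ge p$, the relative error is below $\zeta/3$ at a depth

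$$k=O\Big(\bar n+\frac{\Gamma^2t^2}{\chi^2}+\ln\frac{2+\Gamma t}{\varepsilon p}\Big).\tag{S22}$$

*Time step:* A standard absolute error estimate would require a step proportional to $p$. We obtain a relative estimate from positivity.

On the truncated space, define $\mathcal K\rho=\hat K\rho+\rho\hat K^\dagger$, $\mathcal J\rho=\sigma\hat c\rho\hat c^\dagger$, and $\mathcal L=\mathcal K+\mathcal J$. The maps $\mathcal J$, $e^{x\mathcal K}$, and $e^{x\mathcal L}$ are positive for $x\ge0$. Choose $R\ge\max\{2\|\hat K\|+2\|\hat c\|^2,1/t\}$, which bounds $\|\mathcal K\|+\|\mathcal J\|$ in the induced trace norm.

We use the grid $t-t_l=(1-\delta)^lt$ and set $\rho_{l+1}=e^{\Delta_l\mathcal K}(1+\Delta_l\mathcal J)\rho_l$, so that $\tilde p(\sigma)={\rm Tr}[\hat\Pi\rho_{N_t}]$. The quantities

$$q_l={\rm Tr}\big[\hat\Pi\,e^{(t-t_l)\mathcal L}\rho_l\big]\tag{S23}$$

interpolate between the exact and discrete evolutions, with $q_0=p^{(k)}(\sigma)$. For $\tau=t-t_l$ and $0\le y\le1$, define

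$$f_0(y)={\rm Tr}\big[\hat\Pi\,e^{(1-y)\tau\mathcal L}e^{y\tau\mathcal K}\rho_l\big],\qquad f_1(y)=\tau\,{\rm Tr}\big[\hat\Pi\,e^{(1-y)\tau\mathcal L}e^{y\tau\mathcal K}\mathcal J\rho_l\big].\tag{S24}$$

Both functions are nonnegative. They are also nonincreasing, because differentiation inserts $-\tau\mathcal J$ between the exponentials. Moreover,

$$f_0(0)=q_l,\qquad f_1(0)=-f_0'(0),\qquad q_{l+1}=f_0(\delta)+\delta f_1(\delta).\tag{S25}$$

Their $j$th derivatives are bounded by $(2Rt)^{j+1}e^{Rt}$. Given $\eta>0$, choose an integer $m=O[Rt+\ln(1/\eta)]$ such that

$$\frac{(2Rt)^{m+2}e^{Rt}}{(m-1)!}\le\eta,\qquad Rt\,e^{Rt-m}\le\eta.\tag{S26}$$

Each $f_i$ then differs from its Taylor polynomial of degree $m$ by at most $\eta$, and the same is true of its first two derivatives. Markov's inequality states that a polynomial $g$ of degree $m$ on $[0,1]$ satisfies $\|g'\|_\infty\le2m^2\|g\|_\infty$ [21]. Consequently,

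$$\|f_i'\|_\infty\le2m^2(\|f_i\|_\infty+2\eta),\qquad\|f_i''\|_\infty\le4m^4(\|f_i\|_\infty+2\eta).\tag{S27}$$

Monotonicity gives $\|f_0\|_\infty=q_l$ and $\|f_1\|_\infty=|f_0'(0)|\le2m^2(q_l+2\eta)$. It follows that $\|f_1'\|_\infty\le4m^4(q_l+3\eta)$. The terms linear in $\delta$ cancel in Eq. (S25), leaving

$$|q_{l+1}-q_l|\le\delta^2\big(\tfrac12\|f_0''\|_\infty+\|f_1'\|_\infty\big)\le6m^4\delta^2(q_l+3\eta).\tag{S28}$$

Each step thus multiplies $q_l+3\eta$ by a factor within $1\pm6m^4\delta^2$. After $N_t=\lceil m/\delta\rceil$ steps, the remaining time is at most $te^{-m}$. By Eq. (S26), omitting it changes the result by at most $\eta$.

Taking $\delta$ and $\eta$ to be sufficiently small constant multiples of $\zeta/m^5$ and $\zeta p$ proves Eq. (S18). The number of steps is

$$N_t=O\Big(\varepsilon^{-2}\Big[Rt+\ln\frac1{\varepsilon p}\Big]^6\Big).\tag{S29}$$

This is a worst-case bound, and we have not optimized its exponent.

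## S5. Lower bound for uncoupled trajectories

The following argument is related to the known failure of product vectors in trace estimation [22]. Consider $N$ noninteracting, initially excited atoms, each coupled through $\hat\sigma_j^-$ to its own copy of a vacuum bath. Choose a time at which each excited population is $1/2$. Then $\rho_{\rm sys}=2^{-N}\mathbb 1$, and every product state $e$ has probability $p=2^{-N}$.

For any noise realization, the NMQSD state is a product state. A weighted trajectory therefore gives the estimate $X_e=w|\langle e|\psi\rangle|^2$, where $w\ge0$ and $\psi$ is a normalized product state. Suppose that the distribution of $(w,\psi)$ does not depend on $e$ and that the estimate is unbiased for every $e$.

Average each factor of $e$ uniformly over its Bloch sphere. The averages of $|\langle e|\psi\rangle|^2$ and $|\langle e|\psi\rangle|^4$ are $2^{-N}$ and $3^{-N}$. The first gives $\mathbb E[w]=1$. The second shows that the average of $\mathbb E[X_e^2]$ is $3^{-N}\mathbb E[w^2]\ge3^{-N}$. Some event therefore has

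$$\frac{{\rm Var}\,X_e}{p^2}\ge\Big(\frac43\Big)^N-1.\tag{S30}$$

In the same model at most $N$ quanta are emitted, so $p(s)\le s^Np$, and Eq. (7) gives a relative variance of at most $e^{2N/\chi}-1$. Equation (S30) does not apply to methods such as TPS, whose sampling distribution depends on the event.
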